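\documentclass[10pt,reqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Simple Hopf Algebras of Gelfand--Kirillov Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an infinite family of prime affine Hopf algebras of Gelfand--Kirillov dimension one, in characteristic zero, which have no proper nontrivial normal Hopf subalgebras. This disproves Liu's conjecture that every such Hopf algebra is an extension of the coordinate ring of an algebraic group by a finite-dimensional Hopf algebra. Our examples are not nontrivial extensions of any kind. They are pointed, and are assembled from two down-up algebras and an infinite Taft algebra.
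\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic $0$. An algebra is called \emph{affine} if it is finitely generated over $\kk$.

A finitely generated group of linear growth has an infinite cyclic normal subgroup of finite index. An affine algebraic group of dimension one has a normal subgroup of finite index isomorphic to $\mathbb{G}_a$ or $\mathbb{G}_m$. In ring theory, a theorem of Small and Warfield \cite{SW} says that a prime affine algebra of Gelfand--Kirillov (GK) dimension one is a finite module over its centre. In each case, an object of dimension one differs from a commutative one by a finite amount.

The corresponding notion for Hopf algebras is that of being \emph{commutative-by-finite}, that is, a finite module over a commutative normal Hopf subalgebra. Brown and Couto \cite{BC} have developed a detailed structure theory for this class. Gelaki and Letzter \cite{GL} found a prime affine noetherian PI Hopf algebra which is not commutative-by-finite, but their example has GK dimension two.

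In dimension one, the evidence has pointed the other way. The study of prime affine Hopf algebras of GK dimension one was begun by Lu, Wu, and Zhang \cite{LWZ}. Those of finite global dimension were classified by Brown and Zhang \cite{BZ} and by Wu, Liu, and Ding \cite{WLD}. Liu \cite{Liu} extended the classification to infinite global dimension, assuming that there is a character whose order is the PI degree and whose winding automorphisms have domains as their invariant rings. We refer to \cite{BZsurvey} for a survey. Every Hopf algebra in these lists is commutative-by-finite, and Liu proposed the following at the end of \cite{Liu}.

\begin{conj}[Liu] \label{conj:Liu}
Let $H$ be a prime affine Hopf algebra of GK dimension one. Then there is an exact sequence of Hopf algebras
\[
\kk \longrightarrow \mathcal{O}(\mathbb{G}) \longrightarrow H \longrightarrow \overline{H} \longrightarrow \kk,
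\]
where $\mathbb{G}$ is a connected algebraic group of dimension one and $\overline{H}$ is finite-dimensional.
\end{conj}

We show that this fails, and that it cannot be repaired by enlarging the classes of Hopf algebras allowed at the two ends of the sequence. Recall that a Hopf algebra $H$ is \emph{simple} if its only normal Hopf subalgebras are $\kk$ and $H$.

\begin{thm} \label{thm:Intro1}
For each odd integer $n \geqslant 1$, there is a pointed Hopf algebra $H(n)$ with the following properties:
\begin{enumerate}[{\normalfont (1)},topsep=1pt,itemsep=1pt,leftmargin=30pt]
\item \emph{(Theorem \ref{thm:Prime})} $H(n)$ is prime, affine, and noetherian, of GK dimension one and PI degree $32n$;
\item \emph{(Theorem \ref{thm:Simple})} $H(n)$ is a simple Hopf algebra.
\end{enumerate}
In particular, $H(n)$ is not commutative-by-finite, and Conjecture \ref{conj:Liu} is false.
\end{thm}

Our second result locates these examples relative to the known ones.

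\begin{thm}[Proposition \ref{prop:Properties}] \label{thm:Intro2}
Let $n \geqslant 1$ be odd.
\begin{enumerate}[{\normalfont (1)},topsep=1pt,itemsep=1pt,leftmargin=30pt]
\item $H(n)$ is a Drinfeld twist of a commutative-by-finite Hopf algebra.
\item $H(n)$ is free of finite rank over a commutative Hopf subalgebra.
\item Every character of $H(n)$ has order dividing $2n$.
\item $H(n)$ has infinite global dimension.
\end{enumerate}
\end{thm}

The construction has two steps. First, we glue two copies of the down-up algebra $A(0,1)$ of Benkart and Roby \cite{BR} to an infinite Taft algebra. Suitable powers of the generators are primitive, because Gaussian binomial coefficients vanish at roots of unity, and we identify these powers with a single element $z$ up to sign. After imposing one more relation on each down-up algebra, we obtain a prime Hopf algebra $B(n)$ in which $\kk[z]$ is normal. Second, we twist the comultiplication. This leaves the ring unchanged, but turns $z$ into a skew primitive element whose associated grouplike is not central. We then show that every nontrivial normal Hopf subalgebra contains this grouplike, and that the adjoint action produces all of the generators from it.

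Several ingredients have precedents. Identifying powers of skew primitive elements is also the source of the examples in \cite{GZ,Liu}. The way in which we let a dihedral group exchange two copies of a Dynkin diagram of type $A_2$ is modelled on the $64$-dimensional Nichols algebras of \cite{MS,HS}, and on their description by Lentner \cite{Len}. That a twist can destroy normality was shown for finite group algebras by Galindo and Natale \cite{GN}. Our proofs do not use the results of these papers.

\medskip
\noindent\textbf{Organisation of this paper.} Section 2 collects the standard facts that we need. The Hopf algebras $B(n)$ are defined in Section 3 and are shown to be prime in Section 4. In Section 5 we define $H(n)$ and compute its comultiplication. Section 6 contains the proof of simplicity and the remaining properties.

\section{Background and Preliminaries}

Let $H$ be a Hopf algebra with comultiplication $\Delta$ and antipode $S$. Our general reference is \cite{Mon}. If $g \in H$ is grouplike, we call $f \in H$ \emph{$g$-primitive} if
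\[
\Delta(f) = f \otimes 1 + g \otimes f.
\]
Then $f$ has counit zero and $S(f) = -g\inv f$, so any ideal generated by such elements is a Hopf ideal. The $1$-primitive elements are simply called \emph{primitive}. The following calculation underlies the definition of the Taft algebras \cite{Taft}.

\begin{lem} \label{lem:Power}
Suppose that $f$ is $g$-primitive, that $g^m = 1$, and that $gf = qfg$, where $q$ is a primitive $m$th root of unity. Then $f^m$ is primitive.
\end{lem}
\begin{proof}
We have $(g \otimes f)(f \otimes 1) = q(f \otimes 1)(g \otimes f)$, and $\binom{m}{j}_q = 0$ for $0<j<m$. By the $q$-binomial theorem, $\Delta(f^m) = f^m \otimes 1 + g^m \otimes f^m$.
\end{proof}

\begin{defn}
The left and right \emph{adjoint actions} of $f \in H$ send $k \in H$ to
\[
\ad(f)(k) = \sum f_{(1)} k S(f_{(2)}) \qquad \text{and} \qquad \sum S(f_{(1)}) k f_{(2)},
\]
respectively. A Hopf subalgebra is \emph{normal} if it is stable under both actions.
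\end{defn}

A grouplike element acts by conjugation, while a $g$-primitive element $f$ acts by
\begin{equation} \label{eqn:Adjoint}
\ad(f)(k) = fk - gkg\inv f.
\end{equation}
In an exact sequence $\kk \to K \to H \xrightarrow{\pi} \overline{H} \to \kk$, the Hopf subalgebra $K$ equals
\[
\{ k \in H \mid (\id \otimes \pi)\Delta(k) = k \otimes 1 \},
\]
and so it is stable under $\ad$. We will only ever use the left adjoint action.

We need three elementary facts about coalgebras. For the first two, see \cite[Section 5.3]{Mon}. The third is linear algebra.

\begin{lem} \label{lem:Coalgebra} \mbox{}
\begin{enumerate}[{\normalfont (1)},topsep=1pt,itemsep=1pt,leftmargin=30pt]
\item If $H$ is an $\mathbb{N}$-graded Hopf algebra whose degree zero part is a group algebra $\kk G$, then $H$ is pointed and its group of grouplikes is $G$.
\item A pointed Hopf algebra $K \neq \kk$ whose only grouplike is $1$ contains a nonzero primitive element.
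\item Suppose that $K \subseteq H$ is a subcoalgebra, that $k \in K$, and that $\Delta(k) = \sum_j k_j \otimes k_j'$ with the $k_j'$ linearly independent. Then every $k_j$ lies in $K$.
\end{enumerate}
\end{lem}

In particular, if a subcoalgebra of a graded Hopf algebra contains a nonzero $g$-primitive element of positive degree, then it contains $g$.

\begin{defn}
A \emph{Drinfeld twist} for $H$ is a unit $J \in H \otimes H$ which becomes $1$ when the counit is applied to either factor, and which satisfies
\[
(J \otimes 1)(\Delta \otimes \id)(J) = (1 \otimes J)(\id \otimes \Delta)(J).
\]
\end{defn}

Given such a $J$, the algebra $H$ becomes a Hopf algebra $H^J$ with the same counit and with comultiplication $\Delta^J(f) = J \Delta(f) J\inv$; see \cite[Section 2.3]{Maj}.

Finally, we record a familiar source of central simple algebras.

\begin{lem} \label{lem:CentralSimple}
Let $L$ be a field, let $m_1, \dots, m_N \geqslant 1$, and let $\lambda_i, q_{ij} \in L^\times$ satisfy $q_{ii} = q_{ij}q_{ji} = q_{ij}^{m_i} = 1$. Let $C$ be the $L$-algebra with generators $X_1, \dots, X_N$ and relations
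\[
X_iX_j = q_{ij}X_jX_i, \qquad X_i^{m_i} = \lambda_i.
\]
Then the monomials $X_1^{k_1} \cdots X_N^{k_N}$ with $0 \leqslant k_i < m_i$ form a basis of $C$. If the only central one is $1$, then $C$ is simple with centre $L$.
\end{lem}
\begin{proof}
The skew polynomial ring with parameters $q_{ij}$ is free on these monomials over the central subring $L[X_1^{m_1}, \dots, X_N^{m_N}]$, which gives the first claim. The monomials are simultaneous eigenvectors for conjugation by the $X_i$. Under the stated hypothesis, no two have the same eigenvalues. Hence the centre and every ideal are spanned by monomials. Since the monomials are units, the result follows.
\end{proof}

\section{Construction of the Hopf algebras \texorpdfstring{$B(n)$}{B(n)}}

From now on, $n \geqslant 1$ is odd and $\omega$ is a primitive $n$th root of unity. In the definitions and relations below, $i$ and $j$ are indices with $\{i,j\} = \{1,2\}$. We set $\epsilon_1 = 1$ and $\epsilon_2 = -1$.

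Let $\Gamma$ be the product of a cyclic group $\langle h \rangle$ of order $n$ with the dihedral group
\[
\langle s_1, s_2, t \mid s_1^2 = s_2^2 = t^2 = 1, \ s_1s_2 = s_2s_1, \ ts_1t = s_2 \rangle
\]
of order $8$. The element $u \coloneqq s_1s_2$ is central in $\Gamma$. Let $V$ be the vector space with basis $a_1, a_2, b_1, b_2, e$. The following table defines an action of $\Gamma$ on $V$, and assigns a weight in $\Gamma$ to each basis vector.
\[
\begin{array}{c|rrrrr}
 & a_1 & a_2 & b_1 & b_2 & e \\ \hline
s_1 & -a_1 & a_2 & -b_1 & -b_2 & e \\
s_2 & a_1 & -a_2 & -b_1 & -b_2 & e \\
t & a_2 & a_1 & b_2 & b_1 & -e \\
h & a_1 & a_2 & b_1 & b_2 & \omega e \\ \hline
\text{weight} & u & u & s_1 & s_2 & h
\end{array}
\]
Each $\gamma \in \Gamma$ sends vectors of weight $g$ to vectors of weight $\gamma g \gamma\inv$, so $V$ is a Yetter--Drinfeld module. Therefore the skew group algebra $T(V) \rtimes \Gamma$ is a Hopf algebra \cite[Section 10.6]{Mon}, in which the elements of $\Gamma$ are grouplike and
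\[
\Delta(a_i) = a_i \otimes 1 + u \otimes a_i, \qquad
\Delta(b_i) = b_i \otimes 1 + s_i \otimes b_i, \qquad
\Delta(e) = e \otimes 1 + h \otimes e.
\]
We grade it by putting $\Gamma$ in degree $0$, the $a_i$ and $b_i$ in degree $n$, and $e$ in degree $2$. Note that $u$ anticommutes with $a_i$ and commutes with $b_i$ and $e$. We write
\[
z \coloneqq e^n, \qquad c_i \coloneqq a_ib_i + b_ia_i.
\]

\begin{defn} \label{defn:B}
Let $B = B(n)$ be the quotient of $T(V) \rtimes \Gamma$ by the relations
\begin{gather}
a_1a_2 = -a_2a_1, \quad b_1b_2 = -b_2b_1, \quad a_ib_j = b_ja_i, \quad ea_i = a_ie, \quad eb_i = b_ie, \label{eqn:Rel1} \\
a_i^2 = b_i^2 = \epsilon_i z, \label{eqn:Rel2} \\
c_i^2 = 2z^2. \label{eqn:Rel3}
\end{gather}
\end{defn}

\begin{rem} \label{rem:DownUp}
By \eqref{eqn:Rel2}, we have $b_i^2a_i = a_ib_i^2$ and $b_ia_i^2 = a_i^2b_i$. These are the relations of the down-up algebra $A(0,1)$, and they say precisely that $c_i$ commutes with $a_i$ and $b_i$. The elements $e$ and $h$ satisfy the relations of an infinite Taft algebra in the sense of \cite{LWZ}.
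\end{rem}

\begin{prop} \label{prop:BisHopf}
$B$ is a graded quotient Hopf algebra of $T(V) \rtimes \Gamma$, and $z \in B$ is primitive.
\end{prop}
\begin{proof}
All of the relations are homogeneous. Suppose that $f$ is $g$-primitive and $f'$ is $g'$-primitive, where $g$ and $g'$ commute, and that $gf' = \eta f'g$ and $g'f = \eta fg'$ for a common sign $\eta$. In $\Delta(ff' - \eta f'f)$, the mixed terms are
\[
(fg' - \eta g'f) \otimes f' + (gf' - \eta f'g) \otimes f = 0,
\]
so $ff' - \eta f'f$ is $gg'$-primitive. By the table, this applies with $\eta = -1$ to the pairs $(a_1,a_2)$ and $(b_1,b_2)$, and with $\eta = 1$ to the pairs $(a_i,b_j)$, $(e,a_i)$, and $(e,b_i)$. Also, $a_i^2$, $b_i^2$, and $z$ are primitive by Lemma \ref{lem:Power}. Hence \eqref{eqn:Rel1} and \eqref{eqn:Rel2} generate a Hopf ideal. It remains to show that $c_i^2 - 2z^2$ is primitive in the quotient by this ideal.

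Fix $i$ and omit it from the notation. Since $sa = -as$ and $ub = bu$, we have
\[
\Delta(c) = X + Y + Z, \qquad \text{where} \quad X = c \otimes 1, \quad Y = 2bu \otimes a, \quad Z = us \otimes c.
\]
The element $c$ commutes with $a$, $b$, and $s$, and anticommutes with $u$. Therefore
\begin{align*}
XY + YX &= 2(cbu + buc) \otimes a = 0, \\
XZ + ZX &= (cus + usc) \otimes c = 0, \\
YZ + ZY &= 2(bs + sb) \otimes ac = 0.
\end{align*}
Moreover, $Y^2 = 4b^2 \otimes a^2 = 4z \otimes z$. We obtain
\[
\Delta(c^2) = c^2 \otimes 1 + 4z \otimes z + 1 \otimes c^2.
\]
As $\Delta(z^2) = z^2 \otimes 1 + 2z \otimes z + 1 \otimes z^2$, the element $c^2 - 2z^2$ is primitive.
\end{proof}

The element $z$ commutes with $V$, $s_1$, $s_2$, and $h$. It anticommutes with $t$, because $n$ is odd. Thus $z^2$ is central in $B$. Set
\[
\mathcal{M}_i \coloneqq \{ a_i^\alpha b_i^\beta c_i^\gamma \mid \alpha, \beta, \gamma \in \{0,1\} \}.
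\]

\begin{lem} \label{lem:Spanning}
As a $\kk[z^2]$-module, $B$ is spanned by the $1024n^2$ elements
\begin{equation} \label{eqn:Basis}
m_1 m_2 \, e^k g, \qquad m_1 \in \mathcal{M}_1, \quad m_2 \in \mathcal{M}_2, \quad 0 \leqslant k < 2n, \quad g \in \Gamma.
\end{equation}
\end{lem}
\begin{proof}
Let $P_i$ be the subalgebra generated by $a_i$ and $b_i$. The elements $z$ and $c_i$ are central in $P_i$. By \eqref{eqn:Rel2} and the identity $b_ia_i = c_i - a_ib_i$, the algebra $P_i$ is spanned over $\kk[z,c_i]$ by $1, a_i, b_i, a_ib_i$. By \eqref{eqn:Rel3}, it is then spanned over $\kk[z]$ by $\mathcal{M}_i$. The relations \eqref{eqn:Rel1} give $B = P_1 P_2 \, \kk[e] \, \kk\Gamma$. Since $z = e^n$, the claim follows. The number of elements is $8 \cdot 8 \cdot 2n \cdot 8n = 1024n^2$.
\end{proof}

\section{The quotient ring of \texorpdfstring{$B(n)$}{B(n)}}

To prove that $B$ is prime, we write down its quotient ring. The formulae come from the observation that $d_i = a_ib_i - b_ia_i$ anticommutes with $a_i$, and can replace $b_i$ as a generator once $z$ is inverted.

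Treat $z$ as an indeterminate. Let $C$ be the $\kk(z)$-algebra generated by symbols
\[
a_1, \ a_2, \ c_1, \ c_2, \ d_1, \ d_2, \ s_1, \ s_2, \ e, \ h,
\]
subject to the following relations. First,
\[
a_i^2 = \epsilon_i z, \quad c_i^2 = 2z^2, \quad d_i^2 = -2z^2, \quad s_i^2 = 1, \quad e^n = z, \quad h^n = 1, \quad he = \omega eh.
\]
Second, the pairs
\begin{equation} \label{eqn:Anticommute}
(a_1,a_2), \quad (a_i,d_i), \quad (a_i,c_j), \quad (a_i,d_j), \quad (s_i,a_i), \quad (s_i,c_j), \quad (s_i,d_j)
\end{equation}
anticommute, where $\{i,j\} = \{1,2\}$. All other pairs of generators commute.

\begin{lem} \label{lem:C}
$C$ is simple, with centre $\kk(z)$, and has dimension $256n^2$ over $\kk(z)$.
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:CentralSimple}, which gives the dimension. Suppose that the monomial
\[
e^k h^\ell \prod_{i=1,2} a_i^{\alpha_i} c_i^{\gamma_i} d_i^{\delta_i} s_i^{\sigma_i}
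\]
is central, where $0 \leqslant k,\ell < n$ and the other exponents lie in $\{0,1\}$. Commuting with $h$ and $e$ forces $k = \ell = 0$. By \eqref{eqn:Anticommute}, commuting with $c_i$, $d_i$, $s_i$, and $a_i$ gives, respectively, the following congruences modulo $2$:
\begin{align*}
\alpha_j + \sigma_j &\equiv 0, & \alpha_i + \alpha_j + \sigma_j &\equiv 0, \\
\alpha_i + \gamma_j + \delta_j &\equiv 0, & \alpha_j + \delta_i + \gamma_j + \delta_j + \sigma_i &\equiv 0.
\end{align*}
These hold for both choices of $(i,j)$. The first two show that $\alpha_1, \alpha_2, \sigma_1, \sigma_2$ all vanish. The third then gives $\gamma_j = \delta_j$, and the fourth gives $\delta_i = 0$. Hence the monomial is $1$.
\end{proof}

There is a $\kk$-algebra automorphism $\tau$ of $C$ of order two which exchanges the indices $1$ and $2$, fixes $h$, and sends $z \mapsto -z$ and $e \mapsto -e$. Indeed, these assignments preserve the relations, since $\epsilon_2 = -\epsilon_1$ and $n$ is odd. Let
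\[
Q \coloneqq C \oplus Ct, \qquad t^2 = 1, \qquad tf = \tau(f)t \quad \text{for } f \in C,
\]
be the associated skew group ring.

\begin{lem} \label{lem:Q}
$Q$ is simple, with centre $\kk(z^2)$, and has dimension $1024n^2$ over $\kk(z^2)$.
\end{lem}
\begin{proof}
Conjugation by $z$ acts as $1$ on $C$ and as $-1$ on $Ct$. A nonzero ideal of $Q$ therefore meets $C$ or $Ct$ nontrivially. As $t$ is a unit, it meets $C$, and so it contains $1$ by Lemma \ref{lem:C}. Similarly, the centre of $Q$ lies in $C$, and hence equals the fixed field $\kk(z^2)$ of $\tau$ on $\kk(z)$. The dimension is $2 \cdot 2 \cdot 256n^2$.
\end{proof}

\begin{lem} \label{lem:Map}
There is an algebra homomorphism $\varphi : B \to Q$ which sends each of $a_i, s_i, t, h, e$ to the element of the same name, and which satisfies
\[
\varphi(b_i) = \tfrac{1}{2} a_i\inv (c_i + d_i).
\]
Its image spans $Q$ over $\kk(z^2)$.
\end{lem}
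\begin{proof}
Write $b_i \in Q$ for the right-hand side. Since $a_i$ commutes with $c_i$ and anticommutes with $d_i$, we have
\[
a_ib_i = \tfrac12 (c_i + d_i), \qquad b_ia_i = \tfrac12 (c_i - d_i), \qquad b_i^2 = \tfrac14 a_i^{-2}(c_i^2 - d_i^2) = \epsilon_i z.
\]
This verifies \eqref{eqn:Rel2} and \eqref{eqn:Rel3}.

By \eqref{eqn:Anticommute}, $a_j$ anticommutes with both $a_i$ and $c_i + d_i$, and so commutes with $b_i$. Each of $s_i$, $s_j$, and $c_j + d_j$ anticommutes with exactly one of $a_i$ and $c_i + d_i$, and commutes with the other. Hence each of them anticommutes with $b_i$, and it follows that $b_1b_2 = -b_2b_1$. The elements $e$ and $h$ commute with $b_i$, and $tb_it = b_j$. The relations of $B$ which do not involve $b_1$ or $b_2$ hold in $Q$ by definition. Thus $\varphi$ exists.

Its image contains $c_i = a_ib_i + b_ia_i$ and $d_i = a_ib_i - b_ia_i$, as well as $z$, $t$, and the other generators of $C$. This proves the last claim.
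\end{proof}

\begin{thm} \label{thm:Prime}
The subalgebra $\kk[z^2]$ of $B$ is a polynomial ring, and $B$ is free over it with basis \eqref{eqn:Basis}. The algebra $B$ is prime, affine, and noetherian, of GK dimension one and PI degree $32n$.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:Spanning} and \ref{lem:Map}, the images of the $1024n^2$ elements \eqref{eqn:Basis} span $Q$ over $\kk(z^2)$. By Lemma \ref{lem:Q}, they form a basis. It follows that $\varphi$ is injective and that the first assertion holds.

In particular, $B$ is a finite module over a central polynomial ring in one variable, so it is affine and noetherian of GK dimension one. If $I$ is a nonzero ideal of $B$, then $I\kk(z^2)$ is a nonzero ideal of $Q$, and so equals $Q$. A product of two nonzero ideals of $B$ is therefore nonzero, and $B$ is prime. Its PI degree is the degree of $Q$, which is $32n$.
\end{proof}

\begin{cor} \label{cor:Bounded}
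The degree zero part of $B$ is $\kk\Gamma$, and the dimensions of the graded pieces of $B$ are bounded.
\end{cor}

\section{Twisting the comultiplication}

Let $p_\pm \coloneqq \frac12(1 \pm u)$, which are orthogonal idempotents with sum $1$, and set
\[
J \coloneqq p_+ \otimes 1 + p_- \otimes t.
\]
Then $J^2 = 1 \otimes 1$, and $J$ lies in the tensor square of the commutative algebra $\kk\langle u,t \rangle$. In the usual leg notation,
\[
(\Delta \otimes \id)(J) = J_{13}J_{23}, \qquad (\id \otimes \Delta)(J) = J_{12}J_{13}.
\]
Both sides of the twist equation therefore equal $J_{12}J_{13}J_{23}$. The counit condition is clear, so $J$ is a Drinfeld twist for $B$.

\begin{defn}
Let $H = H(n) \coloneqq B(n)^J$.
\end{defn}

As an algebra $H$ is equal to $B$, so Theorem \ref{thm:Prime} and Corollary \ref{cor:Bounded} apply to it. Since $J$ has degree zero, $H$ is a graded Hopf algebra. In the rest of the paper, the terms grouplike and primitive refer to $\Delta^J$, unless we say otherwise.

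Multiplying out gives, for all $f, f' \in B$,
\begin{equation} \label{eqn:Conjugation}
J(f \otimes f')J\inv =
\begin{cases}
fp_+ \otimes f' + fp_- \otimes tf't & \text{if } uf = fu, \\
fp_+ \otimes tf' + fp_- \otimes f't & \text{if } uf = -fu.
\end{cases}
\end{equation}
Fix $\zeta \in \kk$ with $\zeta^2 = -1$, and define
\begin{gather*}
r \coloneqq s_1(p_+ + \zeta p_-), \\
x \coloneqq (a_1 - a_2)t, \qquad y \coloneqq (a_1 + a_2)t, \qquad v \coloneqq b_1 - \zeta b_2, \qquad w \coloneqq b_1 + \zeta b_2.
\end{gather*}

\begin{prop} \label{prop:Grouplikes}
$H$ is pointed, with group of grouplikes $G = \langle r,t \rangle \times \langle h \rangle$. We have $r^2 = u$ and $trt = r\inv$, and $\langle r,t \rangle$ is dihedral of order $8$.
\end{prop}
\begin{proof}
The elements $u$, $t$, and $h$ commute with $u$ and $t$, so they remain grouplike. By \eqref{eqn:Conjugation},
\begin{align*}
\Delta^J(s_1) &= s_1p_+ \otimes s_1 + s_1p_- \otimes s_2, \\
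\Delta^J(p_+ + \zeta p_-) &= p_+ \otimes (p_+ + \zeta p_-) + p_- \otimes (p_- + \zeta p_+).
\end{align*}
Since $s_2p_\pm = \pm s_1p_\pm$, we have $s_2(p_- + \zeta p_+) = \zeta r$. Multiplying the two formulae gives
\[
\Delta^J(r) = s_1p_+ \otimes r + s_1p_- \otimes \zeta r = r \otimes r.
\]
Next, $r^2 = p_+ - p_- = u$ and $trt = ur = r\inv$. Because $s_1 = r(p_+ - \zeta p_-)$, the group $G$ generated by $r$, $t$, and $h$ spans $\kk\Gamma$. Distinct grouplikes are linearly independent, so $G$ has order $8n$ and has the stated structure. Now apply Lemma \ref{lem:Coalgebra} (1).
\end{proof}

\begin{prop} \label{prop:SkewPrimitives}
The algebra $H$ is generated by $G$ and the nonzero elements $x,y,v,w,e$. We have
\begin{align*}
\Delta^J(x) &= x \otimes 1 + t \otimes x, & \Delta^J(y) &= y \otimes 1 + ut \otimes y, \\
\Delta^J(v) &= v \otimes 1 + r \otimes v, & \Delta^J(w) &= w \otimes 1 + r\inv \otimes w, \\
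\Delta^J(e) &= e \otimes 1 + hu \otimes e, & \Delta^J(z) &= z \otimes 1 + u \otimes z.
\end{align*}
\end{prop}
\begin{proof}
The first assertion follows from the definitions and the basis \eqref{eqn:Basis}. Each formula is an application of \eqref{eqn:Conjugation}.

Put $a_\pm = a_1 \pm a_2$. These anticommute with $u$ and satisfy $ta_\pm t = \pm a_\pm$, so
\[
\Delta^J(a_\pm) = a_\pm \otimes t + u(p_+ \pm p_-) \otimes a_\pm.
\]
Multiplying on the right by $t \otimes t$ gives the formulae for $x$ and $y$.

The $b_i$ commute with $u$ and are exchanged by $t$. Using $s_2p_\pm = \pm s_1p_\pm$, we find
\begin{align*}
\Delta^J(b_1) &= b_1 \otimes 1 + s_1p_+ \otimes b_1 + s_1p_- \otimes b_2, \\
\Delta^J(b_2) &= b_2 \otimes 1 + s_1p_+ \otimes b_2 - s_1p_- \otimes b_1.
\end{align*}
Now $b_2 + \zeta b_1 = \zeta v$ and $b_2 - \zeta b_1 = -\zeta w$, while $r^{\pm 1} = s_1(p_+ \pm \zeta p_-)$. This gives the formulae for $v$ and $w$.

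Finally, $e$ and $z$ commute with $u$ and anticommute with $t$. The last two formulae follow, since $p_+ - p_- = u$.
\end{proof}

\section{Properties of the Hopf algebras \texorpdfstring{$H(n)$}{H(n)}}

\subsection{Normal Hopf subalgebras}
The twist has made $z$ skew primitive. We first show that it has not created a primitive element elsewhere, because $H$ grows too slowly to contain one alongside $z$.

\begin{lem} \label{lem:NoPrimitives}
$H$ has no nonzero primitive elements.
\end{lem}
\begin{proof}
The homogeneous components of a primitive element are primitive, and a group algebra has no nonzero primitive elements. So suppose that $f \neq 0$ is primitive and homogeneous of degree $m > 0$. We claim that the monomials $z^\alpha f^\beta$, for $\alpha,\beta \geqslant 0$, are linearly independent. Since $z$ has degree $2n$, at least $N+1$ of these monomials have degree $2nmN$. The claim therefore contradicts Corollary \ref{cor:Bounded}.

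As $u$ commutes with $z$, we have
\begin{equation} \label{eqn:Binomial}
\Delta^J(z^\alpha f^\beta) = \sum_{k,\ell} \binom{\alpha}{k} \binom{\beta}{\ell} \, z^{\alpha-k} u^k f^{\beta-\ell} \otimes z^k f^\ell.
\end{equation}
If the claim fails, choose a nontrivial homogeneous relation
\[
\sum \lambda_{\alpha\beta} \, z^\alpha f^\beta = 0
\]
of least degree $d$. No power of $z$ vanishes, so $\lambda_{\alpha\beta} \neq 0$ for some $\beta \geqslant 1$. Hence $d \geqslant m$.

If $d = m$, then $f$ is a scalar multiple of $z^\alpha$ for some $\alpha \geqslant 1$. However, $z$ is not primitive, because $u \neq 1$. For $\alpha \geqslant 2$, the element $\Delta^J(z^\alpha)$ has the nonzero bihomogeneous component $\alpha z^{\alpha-1}u \otimes z$, so $z^\alpha$ is not primitive either.

Thus $d > m$, and by minimality the monomials $z^kf^\ell$ of degree $m$ are linearly independent. Apply $\Delta^J$ to the relation, and take the component whose second tensor factor has degree $m$. By \eqref{eqn:Binomial}, the terms with second factor $f$ give
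\[
\sum \beta \, \lambda_{\alpha\beta} \, z^\alpha f^{\beta-1} = 0.
\]
This relation has degree $d - m < d$, and it is nontrivial since $\kk$ has characteristic $0$. This contradiction proves the claim.
\end{proof}

\begin{thm} \label{thm:Simple}
Let $K$ be a Hopf subalgebra of $H$ which is stable under the left adjoint action. Then $K = \kk$ or $K = H$. In particular, $H$ is simple.
\end{thm}
\begin{proof}
Assume that $K \neq \kk$. We repeatedly use \eqref{eqn:Adjoint}, Proposition \ref{prop:SkewPrimitives}, and Lemma \ref{lem:Coalgebra} (3).

We first show that $u \in K$. The Hopf algebra $K$ is pointed, and its group of grouplikes $N = K \cap G$ is normal in $G$. By Lemma \ref{lem:Coalgebra} (2) and Lemma \ref{lem:NoPrimitives}, $N$ is nontrivial. The factors $\langle r,t \rangle$ and $\langle h \rangle$ of $G$ have coprime orders, so $N$ meets one of them nontrivially. Every nontrivial normal subgroup of $\langle r,t \rangle$ contains its centre $\langle u \rangle$, which deals with the first case. In the second case, $N$ contains some $h^k \neq 1$, and then $K$ contains
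\[
\ad(e)(h^k) = eh^k - h^ke = (1 - \omega^k) \, eh^k.
\]
Hence $e \in K$, so $hu \in K$, and therefore $u = (hu)^n \in K$.

Since $x$ and $y$ anticommute with $u$, the algebra $K$ now contains
\[
\ad(x)(u) = 2xu \qquad \text{and} \qquad \ad(y)(u) = 2yu.
\]
Thus $x,y \in K$. As $x$ is $t$-primitive, we also have $t \in K$.

Next, $K$ contains $\ad(e)(t) = et - te = 2et$. It therefore contains $e$, and hence also $hu$ and $h$.

Finally, we have $rtr\inv = ut$ and $tvt = b_2 - \zeta b_1 = -\zeta w$. So $K$ contains
\[
f \coloneqq \ad(v)(t) \, t = (vt - utv)t = v + \zeta wu.
\]
This element has positive degree, and it is nonzero by Theorem \ref{thm:Prime}. Since $r\inv u = r$,
\[
\Delta^J(f) = v \otimes 1 + \zeta wu \otimes u + r \otimes f.
\]
The elements $1$, $u$, and $f$ are linearly independent, so $v$, $wu$, and $r$ lie in $K$.

We have shown that $K$ contains $G$ and $x,y,v,w,e$. Hence $K = H$.
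\end{proof}

\begin{cor} \label{cor:NotExtension}
In any exact sequence of Hopf algebras $\kk \to K \to H(n) \to \overline{H} \to \kk$, either $K = \kk$ or $K = H(n)$. Moreover, $H(n)$ is not commutative-by-finite. The $H(n)$ are pairwise nonisomorphic counterexamples to Conjecture \ref{conj:Liu}.
\end{cor}
\begin{proof}
The first statement is immediate from Theorem \ref{thm:Simple}. Since $H(n)$ is not commutative, its only commutative Hopf subalgebra stable under $\ad$ is $\kk$, over which it is infinite-dimensional. By Theorem \ref{thm:Prime}, the $H(n)$ satisfy the hypotheses of the conjecture and have distinct PI degrees.
\end{proof}

\subsection{Comparison with the known examples}
We finish by proving Theorem \ref{thm:Intro2}. Parts (3) and (4) explain why $H(n)$ is absent from the classifications in \cite{Liu} and \cite{BZ,WLD}, respectively.

\begin{prop} \label{prop:Properties} \mbox{}
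\begin{enumerate}[{\normalfont (1)},topsep=1pt,itemsep=1pt,leftmargin=30pt]
\item $\kk[z]$ is a normal Hopf subalgebra of $B$, and $B$ is commutative-by-finite.
\item $\kk[z,u]$ is a commutative Hopf subalgebra of $H$, and $H$ is free of rank $256n^2$ as a left module over it.
\item The characters of $H$ form a group of order $4n$ and exponent $2n$ under convolution.
\item $H$ has infinite global dimension.
\end{enumerate}
\end{prop}
\begin{proof}
(1) In $B$, the element $z$ is primitive. It commutes with the basis vectors of $V$ and with their weights, so both adjoint actions of $V$ annihilate $\kk[z]$. Elements of $\Gamma$ send $z$ to $\pm z$. Hence $\kk[z]$ is normal, and $B$ is finite over it by Theorem \ref{thm:Prime}.

(2) The first claim follows from Proposition \ref{prop:SkewPrimitives}. By Theorem \ref{thm:Prime}, the elements \eqref{eqn:Basis} with $k < n$ form a basis of $H$ as a left $\kk[z]$-module. Each $m_1m_2e^k$ commutes or anticommutes with $u$. Restricting $g$ to a transversal of $\langle u \rangle$ in $\Gamma$ therefore gives a basis over $\kk[z,u]$, of size $64 \cdot n \cdot 4n$.

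(3) Each of $a_i$, $b_i$, and $e$ anticommutes with a unit, and so is killed by every character. Restriction thus identifies the character group of $H$ with that of $G$, which is $\mathbb{Z}/2 \times \mathbb{Z}/2 \times \mathbb{Z}/n$.

(4) We have $tx = -xt$ and $x^2 = -(a_1 - a_2)^2 = 0$. So $x$ and $t$ generate a copy of the four-dimensional Taft algebra, over which the trivial module has infinite projective dimension. A pointed Hopf algebra is free over each of its Hopf subalgebras \cite{Rad}. The trivial $H$-module therefore has infinite projective dimension as well.
\end{proof}

\begin{rem}
By part (1), being commutative-by-finite is not preserved by twisting, even among prime pointed Hopf algebras of GK dimension one. By part (2), our examples do not decide the weaker question of whether every prime affine Hopf algebra of GK dimension one is finite over a commutative Hopf subalgebra which need not be normal.
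\end{rem}

\end{document}
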